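\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{corone}{Corollary of Theorem~\ref{master}}
\newtheorem*{cortwo}{Corollary of Theorem~\ref{nosuper}}
\newtheorem*{op}{Open Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\bfi{\mathbf{i}}
\def\bfj{\mathbf{j}}
\def\bfk{\mathbf{k}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfw{\mathbf{w}}
\def\eps{\varepsilon}
\def\Hh{\mathbb{H}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\GGG{\mathcal{G}}
\def\PPP{\mathcal{P}}
\def\TTT{\mathcal{T}}
\def\UUU{\mathcal{U}}
\def\WWW{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Optimal density in square-mazes]
{Optimal time-quantitative density\\ in square-mazes}
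\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{geodesics, billiards, infinite translation surfaces, time-quantitative density}
\subjclass[2010]{11K38, 37E35}

\begin{document}

\begin{abstract}
A square-maze is an infinite polysquare translation surface whose streets have bounded length.
Beck, Chen and Yang showed that every square-maze has geodesics, starting at a vertex, that get $(1/n)$-close to every point of any given square in time $n^{3+\eps}$.
We prove that the exact order for their geodesics is~$n^2$.
We then find the best rate when all slopes and starting points are allowed.
For a non-increasing function $0\le\eps(n)\le1$, the time $O(n^{2-\eps(n)})$ can be achieved on every square-maze if and only if $\sum\eps(n)/(n\log n)$ converges.

We also answer their question about the starting point: almost every point gives a dense geodesic, but there are always exceptions.
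For every $L\ge3$, we determine the slopes that give density on all mazes whose street lengths divide~$L$.
Finally, superdensity is impossible on every infinite polysquare translation surface, although it can be missed by as little as a factor~$n^{o(1)}$.
\end{abstract}

\maketitle

\section{Time-quantitative density on infinite surfaces}

%%%%%%%%%%

\subsection{From the exponent 3 to the optimal rate}\label{sec1}

The aim of this paper is to find out how fast a single geodesic can fill an infinite maze.
We first fix the language, which is essentially that of Beck, Chen and Yang~\cite{BCY}.

A \textit{polysquare translation surface} $\PPP$ is a connected surface made of finitely or countably many closed unit squares, its \textit{faces}.
Right edges are paired with left edges, and top edges with bottom edges, by translations.
The vertices count as singular points, and their cone angles may be infinite.
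A \textit{half-infinite geodesic} is a straight line $V(t)$, $t\ge0$, of unit speed, which may start at a vertex but meets no vertex afterwards.
For a face $S$ and a real number $n\ge1$, the \textit{covering time} is
\[
T(V;S;n)=\inf\{T:\mbox{$V[0,T]$ passes within $1/n$ of every point of $S$}\}.
\]
Thus $V$ is dense precisely when all its covering times are finite.
It is \textit{superdense} in $S$ if $T(V;S;n)=O(n)$, the least order that area permits.

On a finite surface, superdensity is well understood.
It was established in \cite[Theorems 6.1.1 and~6.4.1]{BCY} for badly approximable slopes whose continued fraction digits satisfy a divisibility condition.
Beck and Chen \cite[Theorem~1]{BC} then proved that a half-infinite geodesic on a finite polysquare translation surface is superdense if and only if its slope is badly approximable.
Southerland~\cite{So} related superdensity on compact translation surfaces to bounded Teichm\"uller geodesics.

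Much less is known for infinite surfaces.
A horizontal or vertical \textit{street} is a maximal row or column of faces, and its \textit{length} is the number of these faces.
A \textit{square-maze} is an infinite polysquare translation surface with bounded street lengths.
No periodicity is assumed.
We say that it has \textit{type} $L$ if every street length divides the integer $L\ge2$.
The main result of \cite{BCY} on infinite surfaces, and the basis of its applications to Ehrenfest wind-tree models, is the following.

\begin{theorema}[{\cite[Theorem~6.5.1]{BCY}}]
Let $\PPP$ be a square-maze with street lengths at most~$\ell$, and let $\delta>0$.
For infinitely many slopes $\alpha=[a;a,a,\ldots]$ with $a$ divisible by~$\ell!$, a geodesic $V$ of slope $\alpha$ from a vertex satisfies
\[
T(V;S;n)\le n^{3(\log\alpha)/(\log\alpha-\log2)+\delta}
\]
for every face $S$ and all large~$n$.
\end{theorema}

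This exponent always exceeds~$3$.
More general mazes are treated in~\cite{BCY4}, but we know of no improvement of the exponent for square-mazes.
Our first result gives the exact order.

\begin{thm}\label{quadratic}
Let $\PPP$ be a square-maze of type~$L$, and let $\alpha=[a_0;a_1,a_2,\ldots]$ be a quadratic irrational whose digits are positive multiples of~$L$.
Let $V$ be a geodesic of slope $\alpha$ from a vertex.
Then for every face $S$ there are constants $c_1,c_2>0$ such that, for all large~$n$,
\[
c_1n^2\le T(V;S;n)\le c_2n^2.
\]
\end{thm}

One may hope to do better with another slope, or with a slope and a starting point tailored to the maze.
A slight gain is indeed always possible, and our main result says exactly how large it is.

\begin{thm}\label{optimal}
Let $\eps:[1,\infty)\to[0,1]$ be non-increasing.
Consider the property
\begin{equation}\label{rate}
T(V;S;n)=O\big(n^{2-\eps(n)}\big)\quad\mbox{for every face $S$},
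\end{equation}
where the implied constant may depend on~$S$, and the integral
\begin{equation}\label{integral}
\int_2^\infty\frac{\eps(t)}{t\log t}\,dt.
\end{equation}

\emph{(i)} If \eqref{integral} converges, then for every $L$ there is a badly approximable $\alpha$ such that \eqref{rate} holds for every geodesic of slope $\alpha$ from a vertex, on every square-maze of type~$L$.

\emph{(ii)} There is an explicit square-maze $\WWW$ of type~$4$, independent of~$\eps$, such that if \eqref{integral} diverges, then no half-infinite geodesic on $\WWW$ satisfies~\eqref{rate}, whatever its slope and starting point.
\end{thm}

For instance, the exponent $2-(\log\log n)^{-1-\delta}$ can be achieved on every square-maze for each $\delta>0$, while $2-(\log\log n)^{-1}$ cannot.

Our upper bounds refine the shortline method of~\cite{BCY}, which we phrase through the affine twists of Thurston~\cite{Th} and Veech~\cite{Ve}.
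Hooper~\cite{Ho} used these twists on infinite surfaces.
His results cover square-mazes without streets of length~$1$, and characterize the locally finite ergodic invariant measures for all but countably many directions in the limit set of the twist group.
The mere existence of dense geodesics in those directions can be read off from his work, which does not concern covering times.

In Section~\ref{sec2} we express the covering time, for an arbitrary starting point, through a walk on a graph, and deduce Theorems \ref{quadratic} and~\ref{optimal}(i).
In Section~\ref{sec3} we prove Theorem~\ref{optimal}(ii).
Section~\ref{sec4} is about superdensity on infinite surfaces.
In Section~\ref{sec5} we answer \cite[Open Problem~3]{BCY}, which asks whether the starting point in Theorem~A can be arbitrary.
In Section~\ref{sec6} we determine the full range of slopes, and show that the bound on the street lengths cannot be dropped.

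%%%%%%%%%%

\subsection{Street graph version of the shortline method}\label{sec2}

We need streets in all rational directions.
For a primitive vector $\bfv\in\Zz^2$, a \textit{$\bfv$-edge} is a straight segment with vector $\bfv$ that joins two vertices.
The components of the complement of all the $\bfv$-edges are the \textit{$\bfv$-streets}.
They are open cylinders or strips of width $1/|\bfv|$.
If $\bfv,\bfv'$ is a basis of~$\Zz^2$, the $\bfv$-edges and $\bfv'$-edges together cut $\PPP$ into open parallelograms, the \textit{$(\bfv,\bfv')$-cells}.
The length of a street is its number of cells.
A \textit{crossing} of a street is a geodesic segment that runs inside it from one side to the other.

Suppose that the length of every $\bfv$-street divides an integer~$a$.
On a $\bfv$-street of length $\ell$ we use the coordinates $\xi\bfv+\eta\bfv'$, where $\xi\in\Rr/\ell\Zz$ and $0\le\eta\le1$.
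The map $(\xi,\eta)\mapsto(\xi+a\eta,\eta)$ is the identity on both sides of the street.
Hence these maps combine to an affine homeomorphism of~$\PPP$, called a \textit{twist}.
It preserves each $\bfv$-street, and carries $\bfv'$-streets to $(\bfv'+a\bfv)$-streets of the same length.

For an irrational number~$\alpha$, put $\alpha_0=\alpha$, let $a_k$ be the integer nearest to~$\alpha_k$, and write $\alpha_k=a_k+1/\alpha_{k+1}$.
We call $\alpha$ \textit{$L$-admissible} if $L$ divides every digit~$a_k$.
Negative digits are allowed.
For such~$\alpha$,
\begin{equation}\label{big}
|\alpha_k|>2\quad\mbox{and}\quad|\alpha_k|>L-\tfrac12,\qquad k\ge1.
\end{equation}
If the ordinary continued fraction digits of $\alpha$ are positive multiples of~$L$, then the two expansions agree and $\alpha$ is $L$-admissible.

Define $\bfv_{-1}=(1,0)$, $\bfv_0=(0,1)$ and, for $k\ge0$,
\[
\bfv_{k+1}=a_k\bfv_k+\bfv_{k-1},\qquad
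\bfw_k=\alpha_k\bfv_k+\bfv_{k-1},\qquad
\tau_k=|\bfw_k|.
\]
Then $\bfw_0=(1,\alpha)$ and
\begin{equation}\label{wk}
\bfw_k=\bfv_{k+1}+\frac{\bfv_k}{\alpha_{k+1}}=\frac{\bfw_{k+1}}{\alpha_{k+1}}.
\end{equation}
So a crossing of slope $\alpha$ of a $\bfv_k$-street has vector $\pm\bfw_k$ and length~$\tau_k$.
From \eqref{big} and~\eqref{wk}, induction gives
\begin{equation}\label{sizes}
\tau_{k+1}=|\alpha_{k+1}|\tau_k>2\tau_k
\quad\mbox{and}\quad
\tfrac12\tau_k\le|\bfv_{k+1}|\le\tfrac32\tau_k,\qquad k\ge0.
\end{equation}

In the rest of this section, $\alpha$ is $L$-admissible, and $\PPP$ is a finite or infinite surface whose horizontal and vertical streets have lengths dividing~$L$.
The \textit{street graph} $\GGG$ has these streets as nodes.
A horizontal street $x$ and a vertical street $y$ are joined by $e(x,y)=e(y,x)$ edges, one for each common face.
Thus $\GGG$ is connected and bipartite, and $\deg x$ is the length of~$x$.
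Let $d$ be the distance in~$\GGG$, and $B(x,r)$ the closed ball.
Let $\GGG_k$ be the set of vertical streets if $k$ is even, and of horizontal streets if $k$ is odd.

We label the $\bfv_k$-streets as $Z_k(x)$, $x\in\GGG_k$, in the following way.
For $k=-1,0$, let $Z_k(x)$ be the street $x$ itself.
For $k\ge0$, let $\Phi_k$ be the twist along the $\bfv_k$-streets with $a=a_k$ and $\bfv'=\bfv_{k-1}$, and put
\[
Z_{k+1}(x)=\Phi_k(Z_{k-1}(x)).
\]
By induction, $Z_k(x)$ has length $\deg x$, and $Z_k(x)\cap Z_{k+1}(y)$ consists of $e(x,y)$ cells.
This has two consequences.
\begin{itemize}
\item[(P1)] If $Z_k(y)$ meets $Z_m(x)$, where $m\ge k$, then $d(x,y)\le m-k$.
Indeed, the labels of a generic common point at the levels $k,\ldots,m$ form a walk in~$\GGG$.
\item[(P2)] If $Z_k(x)$ and $Z_k(y)$ lie on the two sides of a $\bfv_k$-edge, then $d(x,y)\le2$.
Indeed, some $\bfv_{k+1}$-street meets both.
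\end{itemize}

Let $V$ be a half-infinite geodesic of slope~$\alpha$.
Its \textit{address} is the walk $x_0,x_1,x_2,\ldots$ in $\GGG$ for which $V(t)\in Z_m(x_m)$ for all small $t>0$.
Given a face~$S$, let $s$ be the vertical street through~$S$, and put
\[
\mu(k)=\min\{m\ge k:B(s,k)\subset B(x_m,m-k)\},
\]
with the conventions $\min\emptyset=\infty$ and $\tau_\infty=\infty$.
The address determines the covering time, up to a bounded shift of~$k$.

\begin{thm}\label{master}
If $k\ge20$ and $\tau_k\le n<\tau_{k+1}$, then
\[
\tau_{\mu(k-20)}\le T(V;S;n)\le5\tau_{\mu(k+20)}.
\]
\end{thm}

Part (i) of the next lemma sharpens \cite[Lemma~6.4.2]{BCY}, where two generations of ancestors are spent on each step from street to street.
We spend only one.
Part (ii) replaces the magnification of empty intervals in~\cite{BCY}, which loses a factor $2$ at every generation.

\begin{lem}\label{spread}
Suppose that a geodesic of slope $\alpha$ is defined for $|t-t_0|\le2\tau_m$, and lies in $Z_m(x)$ at time~$t_0$.
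Let $1\le k\le m$ and $y\in\GGG_k$.

\emph{(i)} If $d(x,y)\le m-k$, then the geodesic makes a crossing of $Z_k(y)$ within time $\tau_k+\ldots+\tau_m$ of~$t_0$.

\emph{(ii)} If $d(x,y)\le m-k-4$, then for $|t-t_0|\le2\tau_m$ it passes within $2/|\bfv_k|$ of every point of the closure of~$Z_k(y)$.
\end{lem}

\begin{proof}
Note that $\tau_0+\ldots+\tau_m<2\tau_m$ by~\eqref{sizes}.

(i) Let $j\ge1$.
In the coordinates $\xi\bfv_j+\eta\bfv_{j-1}$, a crossing of $Z_j(z)$ has the form $\xi=\xi_0+\alpha_j\eta$, $0<\eta<1$.
Since $|\alpha_j|>\deg z-1$, it meets every $(\bfv_j,\bfv_{j-1})$-cell of~$Z_j(z)$.
So it meets $Z_{j-1}(z')$ for every neighbor $z'$ of~$z$, and after extension by $\tau_{j-1}$ at both ends it contains a crossing of~$Z_{j-1}(z')$.
By parity, there is a walk of exactly $m-k$ steps from $x$ to~$y$.
We start with the crossing of $Z_m(x)$ around the time $t_0$ and follow this walk.

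(ii) The given point is within $1/|\bfv_k|$ of a point $Q$ on a $\bfv_k$-edge $E$ that bounds~$Z_k(y)$.
This edge runs across a street $Z=Z_{k+1}(z)$, where $z$ is a neighbor of~$y$.
Let $\ell=\deg z$, and choose coordinates $\xi\bfv_{k+1}+\eta\bfv_k$ on $Z$ so that $E$ is given by $\xi=0$.

We claim that $Z$ has a $(\bfv_{k+1},\bfv_{k+2})$-cell such that every crossing of $Z$ through this cell meets~$E$.
If $|\alpha_{k+1}|>\ell$, every crossing meets~$E$.
Otherwise \eqref{big} gives $\ell\ge3$ and $|\alpha_{k+1}|>\ell-1/2$.
If the crossing $\xi=\xi_0+\alpha_{k+1}\eta$ misses~$E$, we may therefore take $|\xi_0|<1/2$.
Along this crossing,
\[
|\xi-a_{k+1}\eta|=|\xi_0+\eta/\alpha_{k+2}|<1.
\]
As $\ell\ge3$, it misses the cell $1<\xi-a_{k+1}\eta<2$.
This proves the claim.

The cell in the claim lies in some $Z_{k+2}(y')$ with $d(y,y')\le2$.
By~(i), the geodesic makes a crossing of~$Z_{k+2}(y')$, and this crossing meets the cell.
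Hence the geodesic meets $E$ within time $\tau_{k+1}+\ldots+\tau_m$ of~$t_0$.

The parallelogram $E+(-1,1)\bfw_k$ has no vertex in its interior, since it lies in $E$ and the two streets beside~$E$.
As $|\bfv_k|<\tau_k$, it contains the perpendicular from $Q$ to the geodesic.
This perpendicular has length at most $|\det(\bfv_k,\bfw_k)|/\tau_k=1/\tau_k<1/|\bfv_k|$, and its foot is within time $\tau_k$ of the passage through~$E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
By~(P1), for every $j\ge0$, each point of $S$ lies in the closure of some $Z_j(y)$ with $y\in B(s,j)$.

For the upper bound, suppose that $m=\mu(k+20)$ is finite, and let $j=k+4$.
Choose $t_0\in(2\tau_m,3\tau_m)$ such that $V(t_0)$ lies in a street~$Z_m(x)$.
In the time interval $(0,t_0)$ the geodesic meets at most three $\bfv_m$-edges, so $d(x,x_m)\le6$ by~(P2).
For $y\in B(s,j)$, it follows that $d(x,y)\le m-k-14\le m-j-4$.
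By Lemma~\ref{spread}(ii) and~\eqref{sizes}, the segment $V[0,5\tau_m]$ passes within
\[
2/|\bfv_j|\le4/\tau_{k+3}<1/n
\]
of every point of~$S$.

For the lower bound, suppose that $V[0,\tau_m]$ passes within $1/n$ of every point of~$S$.
It is enough to show that $\mu(k-20)\le m-1$.
Let $j=k-2$, so that $n>4\tau_j>2|\bfv_j|$.
Projecting to the unit torus and comparing areas, we have $2\tau_m/n+\pi/n^2\ge1$.
Hence $m>j$.

Let $y\in B(s,k-20)$, and let $y_1\in\GGG_j$ be equal or adjacent to~$y$.
The center of $S$ lies in the closure of some $Z_6(y_0)$ with $d(s,y_0)\le6$.
Here $d(y_1,y_0)\le j-10$ and $|\bfv_6|\ge16$.
Take any doubly infinite geodesic of slope $\alpha$ through a point of~$Z_j(y_1)$.
By Lemma~\ref{spread}(ii), it comes within $1/8$ of the center of $S$ in time at most~$2\tau_j$, forwards or backwards.
On the way it meets at most two $\bfv_j$-edges.
So there is $y_2$ with $d(y_1,y_2)\le4$ such that the closure of $Z_j(y_2)$ comes within $1/8$ of the center of~$S$.

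The middle line of $Z_j(y_2)$ then contains a point of~$S$.
This point is at distance $1/(2|\bfv_j|)>1/n$ from the complement of the street, so $V[0,\tau_m]$ meets~$Z_j(y_2)$.
But $V[0,\tau_m]$ visits only $Z_m(x_m)$ and at most one adjacent $\bfv_m$-street.
By (P1) and~(P2), $d(x_m,y_2)\le m-j+2$.
Therefore
\[
d(x_{m-1},y)\le m-j+8\le(m-1)-(k-20),
\]
as required.
\end{proof}

The definition of $\mu$ and the triangle inequality give
\begin{align}
m-d(s,x_m)\ge2k&\quad\mbox{implies}\quad\mu(k)\le m,\label{muup}\\
m=\mu(k)&\quad\mbox{implies}\quad m-d(s,x_m)\ge k.\label{mumid}
\end{align}
If $\PPP$ is infinite, then some node is at distance exactly $k$ from~$s$, and so
\begin{equation}\label{mulow}
m=\mu(k)\quad\mbox{implies}\quad m+d(s,x_m)\ge2k.
\end{equation}
Since $m-d(s,x_m)$ is non-decreasing in~$m$, we obtain a criterion for density from \eqref{muup} and~\eqref{mumid}.

\begin{corone}
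The geodesic $V$ is dense in $\PPP$ if and only if $m-d(x_0,x_m)\to\infty$ as $m\to\infty$.
\end{corone}

\begin{remark}
This resembles the description by Eberlein~\cite{Eb} of non-dense horocycles through almost minimizing geodesic rays.
Note also that if $\PPP$ is finite, then $\mu(k)-k$ is at most the diameter of~$\GGG$.
So Theorem~\ref{master} contains the superdensity result \cite[Theorem~6.4.1]{BCY} as well.
\end{remark}

\begin{lem}\label{corner}
Suppose that $V$ starts at a vertex.
If $a_k>0$ for all $k\ge1$, or if the vertex has finite cone angle, then the address of $V$ is bounded in~$\GGG$.
\end{lem}

\begin{proof}
Suppose first that the digits are positive, and let $k\ge1$.
Then $V$ begins in a cell of $Z_{k-1}(x_{k-1})\cap Z_k(x_k)$, in the corner spanned by $\bfv_k$ and~$\bfv_{k-1}$, up to a common sign.
The twist $\Phi_k$ fixes the first side of this corner, and maps the corner onto its part spanned by $\bfv_k$ and~$\bfv_{k+1}$.
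By~\eqref{wk}, this part still contains the direction of~$V$.
Hence $x_{k+1}=x_{k-1}$.

Suppose next that the cone angle is finite.
The twists fix every vertex, so the starting point lies in the closure of $Z_{k+1}(x)$ if and only if it lies in the closure of~$Z_{k-1}(x)$.
Thus every $x_k$ is one of the finitely many horizontal and vertical streets at this vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
By Lemma~\ref{corner}, \eqref{muup} and~\eqref{mulow}, we have $\mu(k)=2k+O(1)$.
The digits are eventually periodic, so $\log\tau_k=\gamma k+O(1)$ for some $\gamma>0$.
Theorem~\ref{master} now gives $\log T(V;S;n)=2\log n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}(i)]
We let the average size of the digits decrease slowly, so that $\tau_{2k}$ is smaller than~$\tau_k^2$.
Fix $\gamma$ with $\log(L+1)<\gamma<\log2L$, and put
\[
\phi(k)=\gamma k\left(1+2\int_{k/2}^\infty\frac{\eps(2^u)}{u}\,du\right),\qquad k\ge1.
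\]
The integral converges by hypothesis, and in particular $\eps(t)\to0$.
It follows that $\phi(k+1)-\phi(k)\to\gamma$.
Moreover,
\begin{equation}\label{gain}
2\phi(k)-\phi(2k)=4\gamma k\int_{k/2}^k\frac{\eps(2^u)}{u}\,du\ge2\gamma k\,\eps(2^k).
\end{equation}

Let $a_0=L$.
For $k\ge1$, let $a_k=2L$ if $\log|\bfv_k|<\phi(k)$, and $a_k=L$ otherwise.
Since $a_k\le|\bfv_{k+1}|/|\bfv_k|\le a_k+1$, the difference $\log|\bfv_k|-\phi(k)$ has bounded increments.
For large $k$ it increases when it is negative and decreases otherwise.
So it is bounded, and $\log\tau_k=\phi(k)+O(1)$ by~\eqref{sizes}.

Let $\tau_k\le n<\tau_{k+1}$ with $k$ large.
Then $\log n=\phi(k)+O(1)$ and $2^k\le n\le e^{2\gamma k}$.
As before, $\mu(k)=2k+O(1)$.
By Theorem~\ref{master} and~\eqref{gain},
\begin{align*}
\log T(V;S;n)&\le\phi(2k)+O(1)\le2\log n-2\gamma k\,\eps(2^k)+O(1)\\
&\le(2-\eps(n))\log n+O(1).\qedhere
\end{align*}
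\end{proof}

%%%%%%%%%%

\subsection{A square-maze where every geodesic is slow}\label{sec3}

We now construct~$\WWW$.
On this maze, a geodesic of any slope can travel only a distance $O(\log T)$ in time~$T$.
On the other hand, a geodesic that is $(1/n)$-dense near its starting point must roughly double the largest distance that can be travelled in time~$n$.
Comparing the two facts gives the exponent~$2$.

Let $\Hh$ denote the quaternions.
Let $G$ be the group of isometries of $\Hh$ generated by
\[
X(z)=\bfi z\quad\mbox{and}\quad Y(z)=1+\bfj(z-1).
\]
Both maps have order~$4$, and $G$ is infinite because $Y^2X^2(z)=z+2$.
The surface $\WWW$ has a face $S_g$ for every $g\in G$.
The right neighbor of $S_g$ is~$S_{gX}$, and its upper neighbor is~$S_{gY}$.
All horizontal and vertical streets have length~$4$.
The group $G$ acts by $gS_h=S_{gh}$, as the deck group of $\WWW$ over the punctured torus.

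\begin{remark}
Extensions of the quaternion group by $\Zz^4$ in which all primitive elements of the free group have order $4$ appear in Bou-Rabee and Hooper~\cite{BH}, who also discuss the associated square-tiled surfaces.
The surface $\WWW$ is an abelian cover of the Eierlegende Wollmilchsau; see Fr\k{a}czek and Schmoll~\cite{FS} for ergodicity on covers of this kind.
We prove directly all that we need.
\end{remark}

\begin{lem}\label{centers}
To every $\bfv$-street $Z$ of $\WWW$ we can attach an element $g_Z\in G$ and a center $c(Z)\in\Hh$ with the following properties.

\emph{(i)} Moving along $Z$ by the vector $\bfv$ has the same effect as applying~$g_Z$.
Moreover, $g_Z^2(z)=2c(Z)-z$.

\emph{(ii)} We have $c(gZ)=g(c(Z))$ for $g\in G$.
The horizontal street through $S_g$ has center~$g(0)$.

\emph{(iii)} If $\bfv,\bfv'$ is a basis of~$\Zz^2$, and a $\bfv$-street $Z$ meets a $\bfv'$-street~$Z'$, then $|c(Z)-c(Z')|=1$.
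\end{lem}

\begin{proof}
Call a pair of maps $(g,h)$ \textit{special} if
\[
g(z)=p+\omega(z-p)\quad\mbox{and}\quad h(z)=q+\nu(z-q),
\]
where $\omega,\nu\in\{\pm\bfi,\pm\bfj,\pm\bfk\}$, $\omega\ne\pm\nu$ and $|p-q|=1$.
The pair $(X,Y)$ is special.
If $(g,h)$ is special, then clearly so are $(h,g)$ and $(g^{-1},h)$.
The same holds for $(g,gh)$.
Indeed, taking $p=0$, the map $gh$ has linear part $\omega\nu$ and fixed point $(1-\omega\nu)^{-1}\omega(1-\nu)q$, of norm~$1$.
By Nielsen's theorem \cite[Chapter~I]{LS}, these three moves connect any two bases of the free group of rank~$2$.
So a homomorphism that sends one basis to $(X,Y)$ sends every basis to a special pair.

For $Q\in Z$, the segment with vector $\bfv$ from $Q$ ends at $g_ZQ$ for a unique $g_Z\in G$.
By continuity $g_Z$ does not depend on~$Q$, and $g_{gZ}=gg_Zg^{-1}$.
Suppose that $Z$ and $Z'$ are as in~(iii).
After applying an element of~$G$, we may assume that they share a point $Q$ in the interior of~$S_1$.
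Lifting loops from $Q$ defines a homomorphism from the fundamental group of the punctured torus to~$G$, which sends the horizontal and vertical loops to $X$ and~$Y$.
The straight loops with vectors $\bfv$ and $\bfv'$ also form a basis, since they cut the torus into one parallelogram with the puncture inside.
Hence $(g_Z,g_{Z'})$ is special.

Every street $Z$ occurs in such a pair, so $g_Z$ has a unique fixed point~$c(Z)$.
All three assertions follow.
\end{proof}

Put
\[
R(\bfv)=\max\{|c(Z)|:\mbox{$Z$ is a $\bfv$-street that meets $S_1$}\}.
\]
By Lemma~\ref{centers}(ii), $R((1,0))=0$, and $|c(Z)-g(0)|\le R(\bfv)$ whenever the $\bfv$-street $Z$ meets~$S_g$.
By Lemma~\ref{centers}(iii), the centers of adjacent $\bfv$-streets are at distance at most~$2$, and
\begin{equation}\label{lipschitz}
|R(\bfv)-R(\bfv')|\le1\quad\mbox{for every basis $\bfv,\bfv'$ of $\Zz^2$}.
\end{equation}

We also need a discretization, valid on every polysquare translation surface.
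Consider the direction $(1-\theta,\theta)$, where $0<\theta<1$.
The \textit{diagonal} of a face consists of the points $(1-\xi,\xi)$, $0<\xi<1$, and we measure length on it by~$\xi$.
A \textit{step} is a move by the vector $(1-\theta,\theta)$.
It leads from the diagonal of a face to the diagonal of the next face visited, and replaces $\xi$ by $\xi+\theta$ modulo~$1$.
A subinterval of the diagonal of length $4/n$ is the hypotenuse of a right triangle below it, with horizontal and vertical legs.
This triangle has inradius greater than~$1/n$, and all its interior points flow into the subinterval.
Hence
\begin{equation}\label{hit}
\begin{gathered}
\mbox{if $T>T(V;S;n)$, then $V[0,T+2]$ meets every}\\
\mbox{subinterval of length $4/n$ of the diagonal of $S$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{optimal}(ii)]
Suppose that $V$ satisfies~\eqref{rate}.
We show that \eqref{integral} converges.
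The geodesic is dense, so its slope is irrational.
A reflection of the surface replaces $X$ or $Y$ by its inverse, and this affects nothing that we use.
So we may assume that the direction is $(1-\theta,\theta)$ with $0<\theta<1$ irrational.

Let $p_k/N_k$, $k\ge0$, be the ordinary convergents of~$\theta$, with $p_0/N_0=0/1$.
Put $\bfu_k=(N_k-p_k,p_k)$ and $R_k=R(\bfu_k)$.
By~\eqref{lipschitz},
\begin{equation}\label{Rk}
|R_{k+1}-R_k|\le1\quad\mbox{and}\quad R_k\le k.
\end{equation}
Let $D(N)$ be the diameter of the set of points $g(0)\in\Hh$ such that $V$ enters the interior of $S_g$ during its first $N$ steps.
A crossing of a $\bfu_m$-street takes $1/|N_m\theta-p_m|>N_{m+1}$ steps.
So in $N_{m+1}$ steps the geodesic visits at most two such streets, which are adjacent, and
\begin{equation}\label{Dupper}
D(N_{m+1})\le2R_m+2.
\end{equation}
Since $V$ is dense, this shows in particular that $R_m\to\infty$.

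Call $k$ \textit{good} if $|N_k\theta-p_k|<1/(\sqrt5N_k)$.
Among any three consecutive indices at least one is good; see \cite[Theorem~195]{HW}.
Write $n_k=40N_k$.
We claim that there is a constant $C\ge1$ such that
\begin{equation}\label{Dlower}
D\big(Cn_k^{2-\eps(n_k)}\big)\ge4R_k\quad\mbox{for every good $k\ge4$}.
\end{equation}

To see this, let $Z$ be a $\bfu_k$-street that meets $S_1$ and has $|c(Z)|=R_k$.
Both coordinates of $\bfu_k$ are positive.
So $Z$ contains an interval $J$ of length $1/N_k$ on the diagonal of~$S_1$, which runs from one side of $Z$ to the other.
Now
\[
2N_k(1-\theta,\theta)=2\bfu_k+2(N_k\theta-p_k)(-1,1),
\]
and $2/\sqrt5<9/10$.
Hence $J$ has a subinterval $J'$ of length $1/(10N_k)=4/n_k$ whose points stay in $Z$ for $2N_k$ steps, and then arrive in~$g_Z^2J$.
Thus a geodesic through $J'$ enters the face with index~$g_Z^2$.
Applying the deck transformation~$X^2$, a geodesic through $X^2J'$ enters the face with index~$X^2g_Z^2$.
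By Lemma~\ref{centers}(i),
\[
g_Z^2(0)=2c(Z)\quad\mbox{and}\quad X^2g_Z^2(0)=-2c(Z).
\]
These points are at distance~$4R_k$.
By \eqref{rate} and \eqref{hit} for the two faces $S_1$ and~$S_{X^2}$, the geodesic $V$ meets both $J'$ and $X^2J'$ within $O(n_k^{2-\eps(n_k)})$ steps.
Since $\eps\le1$, this bound absorbs the further $2N_k$ steps, and \eqref{Dlower} follows.

Given a good $k\ge4$, let $m\ge k$ be the largest index with $N_m\le Cn_k^{2-\eps(n_k)}$.
By \eqref{Dupper} and~\eqref{Dlower}, $R_m\ge2R_k-1$.
Choose a good $k'\in\{m-2,m-1,m\}$.
By~\eqref{Rk},
\begin{equation}\label{double}
R_{k'}-3\ge2(R_k-3)\quad\mbox{and}\quad n_{k'}\le40Cn_k^{2-\eps(n_k)}.
\end{equation}
We start with a good $k_0$ for which $R_{k_0}\ge4$, and iterate.
This gives good indices $k_j\ge R_{k_j}\ge2^j+3$.
Put $z_j=2^{-j}\log n_{k_j}$.
Since $n_k\ge2^{k/2}$, we have $z_j\ge1/3$.
So \eqref{double} yields
\[
z_{j+1}\le z_j-\tfrac16\eps(n_{k_j})+2^{-j-1}\log(40C).
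\]
It follows that $z_j\le K$ for some constant~$K$, and that $\sum_j\eps(n_{k_j})$ converges.
As $\eps$ is non-increasing and $n_{k_j}\le\exp(2^jK)$,
\[
\int_{\exp(2^jK)}^{\exp(2^{j+1}K)}\frac{\eps(t)}{t\log t}\,dt\le\eps(n_{k_j})\log2.
\]
Summing over $j$ completes the proof.
\end{proof}

%%%%%%%%%%

\subsection{Superdensity on infinite surfaces}\label{sec4}

Theorem~\ref{optimal} describes what can be guaranteed on all mazes.
It is natural to ask whether superdensity can occur on some favorable infinite surface, at least in a single face.
The answer is no, even if infinite streets are allowed.

\begin{thm}\label{nosuper}
Let $S$ be a face of an arbitrary infinite polysquare translation surface, and let $\alpha$ be irrational.

\emph{(i)} Some half-infinite geodesic of slope $\alpha$ never enters the interior of~$S$.

\emph{(ii)} If $\alpha$ is badly approximable, then there is $c(\alpha)>0$ such that every half-infinite geodesic $V$ of slope $\alpha$ satisfies $T(V;S;n)\ge c(\alpha)n\log n$ for all large~$n$.
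\end{thm}

Part (i) adapts to singular flows a classical observation of Gottschalk~\cite{Go} on non-compact spaces.

\begin{proof}
After a reflection, we may use the discretization of Section~\ref{sec3}.
Let $\Psi$ be the map given by one step, and let $I$ be the diagonal of~$S$.
Let $A_r$ be the set of points of $I$ whose first $r$ images are defined and lie outside~$I$.
It is a union of some of the open intervals into which $I$ is cut by the points $-\theta,\ldots,-r\theta$ modulo~$1$.

We claim that $A_r$ is never empty.
Otherwise the finite union of intervals $U=I\cup\Psi I\cup\ldots\cup\Psi^{r-1}I$ contains~$\Psi U$, up to a finite set.
Since $\Psi$ is injective and preserves length, $\Psi U=U$ up to a finite set.
Consider the finitely many points of diagonals at which the two one-sided limits of the indicator function of $U$ differ.
Their images under $\Psi$ and~$\Psi^{-1}$, when defined, are of the same kind.
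But $\theta$ is irrational, so every point has infinitely many distinct images in at least one direction of time.
Hence there is no such point, and up to a finite set $U$ consists of finitely many whole diagonals.
The corresponding finite set of faces is closed under passing to right and upper neighbors, and so also to left and lower neighbors.
This is impossible on a connected infinite surface.

(i) By the claim and K\"onig's lemma, there is an infinite sequence of faces $S^{(1)},S^{(2)},\ldots,$ all different from~$S$, such that for every $r$ some point $\xi_r\in I$ visits $S^{(1)},\ldots,S^{(r)}$ in its first $r$ steps.
Let $\xi\in[0,1]$ be a limit point of the~$\xi_r$.
Choose $j_0\ge1$ such that $\xi+j\theta\notin\Zz$ for all $j\ge j_0$.
The geodesic from the point $\xi+j_0\theta$ modulo $1$ on the diagonal of $S^{(j_0)}$ meets no vertex.
By continuity, the faces that it visits are $S^{(j_0)},S^{(j_0+1)},\ldots.$

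(ii) The number $\theta$ is badly approximable, so by the claim $A_r$ contains an interval of length at least~$c/r$, where $c=c(\theta)>0$.
Let $T>T(V;S;n)$, and let $t_1<\ldots<t_N$ be the times, counted in steps, at which $V[0,T+2]$ meets~$I$.
By~\eqref{hit}, at least $cn/(4r)-1$ of these visits fall in~$A_r$.
Thus
\[
t_N-t_1\ge\sum_{1\le r\le n}\#\{i<N:t_{i+1}-t_i>r\}
\ge\sum_{1\le r\le n}\left(\frac{cn}{4r}-2\right)
\ge\frac{c}{4}n\log n-2n.
\]
Every step has length at least $1/\sqrt2$, and the result follows.
\end{proof}

Superdensity in one face implies superdensity of the projection to the torus.
Combining Theorem~\ref{nosuper} with \cite[Theorem~1]{BC}, we therefore obtain a complete classification.

\begin{cortwo}
A half-infinite geodesic on a polysquare translation surface is superdense in some face if and only if the surface is finite and the slope is badly approximable.
\end{cortwo}

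Nevertheless, superdensity can be approached.
The \textit{infinite staircase} is the square-maze of type $2$ whose street graph is a doubly infinite path.

\begin{thm}\label{staircase}
On the infinite staircase there is a half-infinite geodesic $V$ such that $T(V;S;n)\le n\exp(C\sqrt{\log n})$ for every face $S$ and all large~$n$, where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Let $W_j$ be the block $2,-2,2,\ldots,-2,2,4^j$ with $2^j$ terms, so that $W_1$ is $2,4$.
Let $a_0=0$, and let $a_1,a_2,\ldots$ be the sequence $W_1W_1W_2W_2W_3W_3\ldots.$
The second copy of $W_j$ ends at the index $m_j=2^{j+2}-4$.

Taking a limit of truncated continued fractions along a subsequence, we find numbers $\alpha_k=a_k+1/\alpha_{k+1}$ with $|\alpha_k|\ge1$ for $k\ge1$.
Working backwards from the large digits shows that in fact $|\alpha_k|>1$.
This is not a nearest integer expansion.
However, the definitions of $\bfv_k$, $\bfw_k$, $\tau_k$, $Z_k(x)$ and the address still apply, as do \eqref{wk}, (P1) and~(P2).
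So does the proof of Lemma~\ref{spread}(i), whenever $\tau_0+\ldots+\tau_m<2\tau_m$.
This holds for $m=m_j$ with $j\ge2$, since $\tau_k$ is increasing and $\tau_m\ge(4^j-1)\tau_{m-1}>m\tau_{m-1}$.

Let $y_0,y_1,\ldots$ be the values of $|\alpha_k|$ in a block~$W_j$, read backwards from the position before the digit~$4^j$.
Then $2<y_0<3$ and $y_{i+1}=2-1/y_i$, so that $y_0\cdots y_i=1+(i+1)(y_0-1)$.
The product of the $|\alpha_k|$ over the whole block therefore lies between $3^j$ and~$20^j$, and
\begin{equation}\label{stair}
9^j\le\tau_{m_j}/\tau_{m_{j-1}}\le400^j.
\end{equation}
In particular $\det(\bfw_0,\bfv_k)=\pm\tau_0/\tau_k\to0$, so $\alpha_0$ is irrational.

Let $V$ start at the center $O$ of a face, with slope~$\alpha_0$.
All digits are even, so $O$ is the center of a $(\bfv_{k-1},\bfv_k)$-cell for every~$k$.
The map $\Phi_k^{-1}$ moves $O$ by $|a_k|/2$ cells along a street of length~$2$.
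Thus $x_{k+1}=x_{k-1}$ if and only if $4$ divides~$a_k$.
So the address turns round exactly at the ends of the blocks, and $x_{m_j}=x_0$ for all~$j$.

Now let $j$ be large, $k=m_j$ and $m=m_{j+2}=4k+12$.
Then $B(s,k)\subset B(x_m,m-k-6)$.
As in the proof of Theorem~\ref{master}, Lemma~\ref{spread}(i) shows that $V[0,5\tau_m]$ makes a crossing of every $\bfv_k$-street that meets~$S$.
By induction $|\bfv_{k-1}|\le|\bfv_k|$, so such a crossing advances at least $(|\alpha_k|-1)|\bfv_k|\ge2|\bfv_k|$ along the street.
It goes all the way round, and so passes within $1/|\bfv_k|\le(4^j+2)/\tau_k$ of every point of the street.
Hence
\[
T(V;S;n)\le5\tau_{m_{j+2}}\quad\mbox{if}\quad n\le\tau_{m_j}/(4^j+2).
\]
Given a large~$n$, take the least such~$j$.
By~\eqref{stair}, $T(V;S;n)\le ne^{O(j)}$ and $j=O(\sqrt{\log n})$.
\end{proof}

%%%%%%%%%%

\subsection{Density from other starting points}\label{sec5}

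Theorem~\ref{nosuper}(i) gives a negative answer to \cite[Open Problem~3]{BCY}.
On no square-maze, and for no slope, can the starting point be arbitrary.
The Corollary of Theorem~\ref{master} identifies the exceptional points.
We now show that they have measure zero, and that for a typical point the exponent depends on the growth of the maze.

We say that $\PPP$ has \textit{subexponential growth} if $\log\#B(s,r)=o(r)$.
At the other extreme is the \textit{universal maze}~$\UUU_L$.
Its faces are the elements $g$ of the group $\langle X,Y\mid X^L=Y^L=1\rangle$, with right neighbor $gX$ and upper neighbor~$gY$.
Its street graph is the $L$-regular tree, and it covers every square-maze of type~$L$.

\begin{thm}\label{typical}
Let $\PPP$ be a square-maze of type~$L$, and fix a direction with $L$-admissible slope~$\alpha$.
For almost every starting point, the geodesic $V$ in this direction has the following properties.

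\emph{(i)} It is dense in~$\PPP$.

\emph{(ii)} If the digits of $\alpha$ are eventually periodic and $\PPP$ has subexponential growth, then $T(V;S;n)=n^{2+o(1)}$ for every face~$S$.

\emph{(iii)} If $\alpha=[a;a,a,\ldots]$ with $a$ a positive multiple of~$L$, then $T(V;S;n)\le n^{\kappa+o(1)}$ for every face~$S$, where
\[
\kappa=\frac{2}{1-\sigma}\le L\quad\mbox{and}\quad\sigma=\frac{L-2}{L}\cdot\frac{a}{\sqrt{a^2+4}}.
\]
If $\PPP=\UUU_L$, then $T(V;S;n)=n^{\kappa+o(1)}$.
\end{thm}

It is enough to choose the starting point uniformly at random in one vertical street~$s$.
We can then compute the law of $x_m$ exactly.
Let $M(x,y)=e(x,y)/\deg x$ be the transition matrix of simple random walk on~$\GGG$.
Define polynomials by
\[
q_{-1}=1,\qquad q_0=0,\qquad q_{m+1}(t)=a_mtq_m(t)+q_{m-1}(t).
\]
Then $q_m(1)$ is the first coordinate of~$\bfv_m$.
For $m\ge1$ it is non-zero, as the next proof shows, and we put $F_m(t)=tq_m(t)/q_m(1)$.

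\begin{lem}\label{poly}
\emph{(i)} There is a constant $\lambda\le3$, with $\lambda(L-2)<L$, such that $0<F_m(t)\le t^{\lambda m}$ for all $t\ge1$.

\emph{(ii)} The Laurent polynomial $F_m((z+z^{-1})/2)$ has non-negative coefficients.
\end{lem}

\begin{proof}
Put $P_0=0$ and $P_m=\sgn(a_1\cdots a_{m-1})q_m$.
Then $P_1=1$ and, for $m\ge1$,
\[
P_{m+1}=|a_m|tP_m+\delta_mP_{m-1},\quad\mbox{where}\quad\delta_m=\sgn(a_{m-1}a_m).
\]

(i) Let $t\ge1$, $\rho_m=P_{m+1}/P_m$ and $\rho=L-1/2$.
Then $\rho_1=|a_1|t$, and $\rho_m=|a_m|t+\delta_m/\rho_{m-1}$ for $m\ge2$.
If $m\ge2$ and $\delta_m=-1$, then $|a_{m-1}|>|\alpha_{m-1}|>2$.
So induction gives $\rho_m\ge|a_m|-1/2\ge\rho$.
The quantities $\lambda_m=t\rho_m'/\rho_m$ satisfy $\lambda_1=1$ and
\[
\lambda_m=1-\delta_m\frac{1+\lambda_{m-1}}{\rho_{m-1}\rho_m}.
\]
By induction again, $|\lambda_m|\le\lambda$, where $\lambda=1+2/(\rho^2-1)\le3$.
Since $\rho^2-1>L-2$, we have $\lambda(L-2)<L$.
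Finally, $F_m(t)=t\prod_{j=1}^{m-1}\rho_j(t)/\rho_j(1)\le t^{\lambda m}$.

(ii) Substitute $2t=z+z^{-1}$.
Then
\[
P_{m+1}-zP_m=\left(\tfrac12|a_m|-1\right)(z+z^{-1})P_m+z^{-1}(P_m+\delta_mzP_{m-1}).
\]
It follows by induction that both $P_m$ and $P_{m+1}-zP_m$ have non-negative coefficients.
\end{proof}

The next lemma rests on the usual action of twists on homology; compare \cite{Th} and~\cite{Ho}.

\begin{lem}\label{law}
For $m\ge1$ and $y\in\GGG_m$, we have $\Pr(x_m=y)=F_m(M)(s,y)$.
\end{lem}

\begin{proof}
Let $\gamma_m(y)$ be the middle line of~$Z_m(y)$, oriented by~$\bfv_m$.
Each time that $\gamma_{m-1}(y)$ passes across~$Z_m(z)$, the twist $\Phi_m$ adds $a_m/\deg z$ turns round this street.
So in the homology of $\PPP$ without its vertices,
\[
\gamma_{m+1}(y)=\gamma_{m-1}(y)+a_m\sum_ze(y,z)\frac{\gamma_m(z)}{\deg z}.
\]
Let $f_m(y)\deg y$ be the signed number of passages of $\gamma_m(y)$ across $s$ from left to right, and let $f_m=0$ outside~$\GGG_m$.
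Then $f_{-1}=M(\cdot,s)$, $f_0=0$ and $f_{m+1}=a_mMf_m+f_{m-1}$.
Hence $f_m(y)=q_m(1)F_m(M)(y,s)$.

Every closed geodesic of $Z_m(y)$ has horizontal displacement $q_m(1)\deg y$, of which $f_m(y)\deg y$ is made in~$s$.
Since $Z_m(y)$ has area $\deg y$, its intersection with $s$ has area $F_m(M)(y,s)\deg y$.
By reversibility of~$M$, this equals $F_m(M)(s,y)\deg s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
For (i) and (iii) we may assume that $\PPP=\UUU_L$, since projection does not increase covering times.
On the tree there is a function $b$ with $b(s)=0$, such that every node has one neighbor where $b$ is smaller by~$1$, and $L-1$ neighbors where it is larger by~$1$.
For real~$u$, the function $e^{ub}$ is an eigenfunction of $M$ with eigenvalue
\[
t(u)=\frac{(L-1)e^u+e^{-u}}{L}=1+\frac{L-2}{L}u+O(u^2).
\]
By Lemma~\ref{law}, the expectation of $e^{ub(x_m)}$ is $F_m(t(u))$, and the law of $x_m$ is constant on spheres about~$s$.
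Also $b(y)\le d(s,y)$, with equality on at least half of every sphere.
So for $u>0$, Markov's inequality gives
\begin{align}
\Pr(d(s,x_m)\ge r)&\le2e^{-ur}F_m(t(u)),\label{tailup}\\
\Pr(d(s,x_m)\le r)&\le e^{ur}F_m(t(-u)).\label{taillow}
\end{align}

(i) Choose $\sigma'$ with $\lambda(L-2)/L<\sigma'<1$.
For $r=\sigma'm$ and a small fixed~$u$, the right hand side of \eqref{tailup} decays exponentially in~$m$, by Lemma~\ref{poly}(i).
By the Borel--Cantelli lemma, $m-d(s,x_m)\to\infty$ almost surely.
We now apply the Corollary of Theorem~\ref{master}.

(iii) For fixed $t>0$, the recurrence shows that $F_m(t)=O((\rho(t)/\rho(1))^m)$, where $\rho(t)=(at+\sqrt{a^2t^2+4})/2$.
Since $\rho'(1)/\rho(1)=a/\sqrt{a^2+4}$, we have
\[
\log(\rho(t(u))/\rho(1))=\sigma u+O(u^2).
\]
Using \eqref{tailup} and \eqref{taillow} in the same way, we see that $d(s,x_m)/m\to\sigma$ almost surely.
The same holds with any other node in place of~$s$.
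On a regular tree, $B(s,k)\subset B(x_m,m-k)$ if and only if $m-d(s,x_m)\ge2k$.
Thus $\mu(k)/k\to\kappa$ for every face.
Since $\tau_k=\alpha^k\tau_0$, Theorem~\ref{master} gives the result.

(ii) Here we use the method of Carne~\cite{Ca}.
By Lemma~\ref{poly}(ii), we can write $F_m=\sum_{j\ge0}c_j\TTT_j$ with $c_j\ge0$, where $\TTT_j$ is the Chebyshev polynomial with $\TTT_j(\cosh u)=\cosh ju$.
The operator $M$ is a self-adjoint contraction on $\ell^2(\GGG,\deg)$, and so is each~$\TTT_j(M)$.
Hence $|\TTT_j(M)(s,y)|\le\sqrt L$.
This entry vanishes for $j<r$, where $r=d(s,y)$.
So for $u\ge0$, Lemmas \ref{poly} and~\ref{law} give
\[
\Pr(x_m=y)\le\sqrt L\sum_{j\ge r}c_j\le2\sqrt L\,e^{-ur}F_m(\cosh u)\le2\sqrt L\,e^{-ur+3mu^2/2}.
\]
We take $u=r/(3m)$.
For every $\delta>0$, it follows that
\[
\Pr(d(s,x_m)\ge\delta m)\le2\sqrt L\,\#B(s,m)\,e^{-\delta^2m/6},
\]
which is summable.
Thus $d(s,x_m)=o(m)$ almost surely.
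By \eqref{muup} and~\eqref{mulow}, $\mu(k)/k\to2$ for every face.
We finish as in the proof of Theorem~\ref{quadratic}.
\end{proof}

\begin{remark}
In \cite[Sections 6.7 and~6.9]{BCY}, billiards in an uncountable family of aperiodic wind-tree tables, the $f$-configurations, are reduced to square-mazes by unfolding and a linear change of coordinates.
These mazes have polynomial growth.
So for the slopes used there, an orbit from a corner gets $(1/n)$-close to every point of any bounded part of the table in time~$O(n^2)$, and an orbit from almost any point does so in time at most~$n^{2+o(1)}$.
For the related question of generic points on the staircase, see Dolgopyat and Sarig~\cite{DS}.
\end{remark}

%%%%%%%%%%

\subsection{Other slopes and longer streets}\label{sec6}

On finite surfaces, the divisibility condition on the digits turned out to be unnecessary~\cite{BC}.
For mazes it is exactly the right condition, once negative digits are allowed.

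\begin{thm}\label{slopes}
Let $L\ge3$.
For a real number~$\alpha$, the following are equivalent.

\emph{(a)} The number $\alpha$ is $L$-admissible.

\emph{(b)} On every square-maze of type~$L$, almost every half-infinite geodesic of slope $\alpha$ is dense.

\emph{(c)} On~$\UUU_L$, some half-infinite geodesic of slope $\alpha$ is dense.
\end{thm}

\begin{proof}
By Theorem~\ref{typical}(i), we need only show that (c) fails if $\alpha$ is not $L$-admissible.
This is clear for rational~$\alpha$.
Otherwise, let $k$ be the least index such that $L$ does not divide~$a_k$.
Let $a$ be the multiple of $L$ nearest to~$\alpha_k$, and put $\beta=\alpha_k-a$.
Then $1/2<|\beta|<L/2$.

The twists $\Phi_0,\ldots,\Phi_{k-1}$ are defined, and so is the twist along the $\bfv_k$-streets that takes $\bfv_{k-1}$ to $\bfv'=\bfv_{k-1}+a\bfv_k$.
Hence the $\bfv_k$-streets and $\bfv'$-streets of $\UUU_L$ are again the nodes of an $L$-regular tree, whose edges are the $(\bfv_k,\bfv')$-cells.
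The geodesic has direction $\pm(\beta\bfv_k+\bfv')$.

Each move of the geodesic from a cell to the next takes place along a street.
Group the moves into maximal runs along one street.
The streets of the successive runs form a walk in the tree.
A run has at most $\lceil|\beta|\rceil$ moves if it is along a $\bfv_k$-street, and at most $\lceil1/|\beta|\rceil$ moves otherwise.
Both numbers are less than~$L$, so no run ends in the cell where it began.
Thus the walk never backtracks.
The geodesic therefore visits each cell only finitely often, and is not dense.
\end{proof}

\begin{thm}\label{unbounded}
There is a polysquare translation surface, with all horizontal and vertical streets finite, on which no half-infinite geodesic is dense.
\end{thm}

\begin{proof}
Take an infinite tree with finite degrees, in which only finitely many nodes have degree below any given bound.
Regard its two parity classes as horizontal and vertical streets and its edges as faces, and order the edges at each node cyclically.
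This defines the surface.

A dense geodesic must have irrational slope, and then its runs, defined as above with respect to the faces, have a bounded number of moves.
So the associated walk can backtrack only at the nodes of some finite ball.
Either the walk stays in this ball, or from some time on it moves away from the ball forever.
In neither case is the geodesic dense.
\end{proof}

Theorem~\ref{optimal} does not determine the best rate on an individual maze.
The least possible value of
\[
\sup_S\limsup_{n\to\infty}\frac{\log T(V;S;n)}{\log n},
\]
taken over all half-infinite geodesics~$V$, is $1$ on the infinite staircase and $2$ on~$\WWW$.
We leave the following question.

\begin{op}
Is there a square-maze on which the infimum of this quantity lies strictly between $1$ and~$2$?
\end{op}

%%%%%%%%%%

\end{document}
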